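\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\Int}{\mathbf{Z}}
\newcommand{\Ring}{\mathcal{A}}
\newcommand{\oc}[2]{\mathopen]#1,#2\mathclose]}
\newcommand{\oo}[2]{\mathopen]#1,#2\mathclose[}
\newcommand{\co}[2]{\mathopen[#1,#2\mathclose[}

\begin{document}

\title[Normal subgroups of homeomorphism groups of ordinals]{The normal subgroups of the\\ homeomorphism group of an ordinal}
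\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normal subgroups, closed or not, of the homeomorphism group of an arbitrary ordinal. This covers the first uncountable ordinal and all countable compact spaces. Up to a finite symmetric group, a normal subgroup is given by an invariant ideal of open sets and a submodule of an explicit module of fluxes and signs. The main step computes, for each support, the quotient of the corresponding group of homeomorphisms by the subgroup generated by its involutions.
\end{abstract}

\maketitle

\tableofcontents

The group $\Sym(\Nat)$ has exactly four normal subgroups: the trivial one, the even finitary permutations, all finitary permutations, and itself (\cite{SU}; see \cite{Baer} for larger sets). Two invariants account for this list, the size of the support and the sign. Now $\Sym(\Nat)$ is the homeomorphism group of the ordinal $\omega$. This paper extends the classification to every ordinal, endowed with its order topology.

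Such groups were first studied as automorphism groups of Boolean algebras \cite{Monk}, and they are also quotients of mapping class groups of infinite-type surfaces (see \cite{DHL}). Gheysens examined the quotients of $\Homeo(\omega_1)$ in \cite{G1}, and then found the normal subgroups that are \emph{closed} for pointwise convergence, for a large class of scattered spaces \cite{G2}. For $\omega_1$, these are the fixators of the derived subsets. About the remaining normal subgroups, Truss showed that, for finite $n\geq1$, the group $\Homeo(\omega^n)$ has no proper one of index less than $2^{\aleph_0}$ \cite{Truss}. Bhat, Chen, Mamun, Verbanac, Vergo and Vlamis found the largest proper one in $\Homeo(\omega^{\alpha})$ when $\alpha$ is a successor \cite{B+}. To our knowledge, no classification was available even for $\omega^2$.

Here is the result. Let $X$ be an infinite ordinal and $G=\Homeo(X)$. Suppose for the moment that the finite orbits of $G$ are fixed points, as happens for $\omega_1$ and for all $\omega^\alpha$ and $\omega^\alpha+1$. Call an open set \emph{admissible} if it is a disjoint union of compact open sets. For a $G$-invariant ideal $I$ of admissible sets, let $G(I)$ be the group of homeomorphisms whose support is in $I$. Then \emph{every normal subgroup $N$ of $G$ satisfies
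\[
 [G(I),G(I)]\leq N\leq G(I)
\]
for exactly one ideal $I$}. Moreover, the abelianisation of $G(I)$ is an explicit group of integer-valued finitely additive measures, times at most one sign, and the groups $N$ attached to $I$ correspond to its $G$-submodules (Theorem~\ref{th:main}). For the other ordinals, one finite symmetric group has to be added. The statement has the shape of Bass's theorem on normal subgroups of general linear groups over rings \cite{Bass}.

The first part of the paper introduces the measures in question, which record the \emph{flux} of a homeomorphism across clopen sets. We determine all possible fluxes, and we prove that a homeomorphism of zero flux supported in an admissible set is a product of at most $44$ involutions supported in that set (Theorem~\ref{th:flux}). The flux between the finitely many points of highest rank already appears in \cite{B+}. Related invariants are the fluxes of pure mapping class groups \cite{APV} and the index map of topological full groups \cite{Matui}, whose kernel is likewise compared with the subgroup generated by transpositions \cite{Nek}. The second part deduces the classification. It also shows that $\Homeo(\omega^\alpha)$ has a largest proper normal subgroup for every $\alpha\geq1$; in particular, $\Homeo(\omega_1)$ has exactly one simple quotient (Corollary~\ref{cor:simple}).

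Two appendices examine the parameters. The first one lists the ideals for $\omega^n$, so that the perfect normal subgroups of $\Homeo(\omega^n)$ are read off from a finite poset. The second one shows that $\Homeo(X)$ has $2^{2^{|X|}}$ normal subgroups as soon as $X\geq\omega^2$.

\section{The flux in compact ordinals}\label{sec:flux}

A \emph{compact ordinal space} is a space homeomorphic to some ordinal interval $[0,x]$. This class contains the nonempty clopen subsets of its members, their finite sums and, by concatenation, the one-point compactifications of their countable sums. We write $\rk y$ for the Cantor--Bendixson rank of a point $y$, isolated points having rank $0$. An open subset of an ordinal is \emph{capped} if some rank occurs in it a finite nonzero number of times; this is then its largest rank. A sequence of sets \emph{converges} to a point if each neighbourhood of the point contains almost all of them. We shall use the following facts.

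\begin{itemize}
\item[(F1)] A compact ordinal space has a largest rank $\beta$, attained at a finite number $d$ of points. Its \emph{rank} $\beta$ and its \emph{degree} $d$ determine it up to homeomorphism (this follows from Cantor's normal form; see \cite{MS} and \cite[\S~2]{B+}). We call it a \emph{$\beta$-cell} if $d=1$. In general it is a sum of $d$ such cells, and adding a summand of smaller rank does not change it. Cells inside a larger space are always taken open.
\item[(F2)] A point of rank $\gamma$ has a basis of neighbourhoods which are both intervals and $\gamma$-cells. They contain infinitely many points of each rank $<\gamma$. An open subset of $[0,x]$ with infinitely many points of rank $\beta$ contains a sequence of disjoint $\beta$-cells converging in $[0,x]$: take small intervals around an increasing sequence of such points.
\item[(F3)] Each open set $U$ has a compact open subset $R$ such that $U\setminus R$ is not capped: choose $R$ so as to minimise the least rank missing from $U\setminus R$.
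\item[(F4)] Let $Z$ be the sum of an infinite sequence of compact ordinal spaces and let $\theta$ be the least rank missing from $Z$. If $Z$ is not capped, its one-point compactification is a $\theta$-cell whose point of rank $\theta$ is at infinity. Thus $\theta$ determines $Z$. In particular, $Z\cong Z\times\{1,\dots,m\}\cong Z\times\Nat$.
\end{itemize}

Throughout this section, $Y=[0,x]$ and $U$ is an open subset of $Y$. The \emph{support} of a homeomorphism $g$ is the open set $\supp g=\{y: gy\neq y\}$, and $G_U$ is the group of homeomorphisms of $Y$ with support in $U$. The identity counts as an involution.

\subsection{Supports and blocks}

A \emph{club} of a limit ordinal $y$ is a closed unbounded subset of $\co{0}{y}$. The next lemma is a local form of the closure arguments of \cite[\S~2.1]{G1}.

\begin{lemma}\label{lem:strat}
Let $g\in\Homeo(Y)$ fix a point $y$ of uncountable cofinality. Then $g$ fixes $\delta$ and preserves $\oc{\delta}{y}$ for all $\delta$ in some club of $y$.
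\end{lemma}

\begin{proof}
The set of limit ordinals $\delta<y$ such that $g[\delta,y]=[\delta,y]$ is closed. Given $\delta_0<y$, continuity yields $\delta_0<\delta_1<\dots<y$ with $g^{\pm1}[\delta_{n+1},y]\subseteq[\delta_n,y]$, and $\sup\delta_n$ belongs to this set. So it is a club. Each of its elements $\delta$ is fixed, being the only non-interior point of $[\delta,y]$.
\end{proof}

Recall that $U$ is \emph{admissible} if it is a disjoint union of compact open sets. This passes to relatively clopen subsets.

\begin{lemma}\label{lem:adm}
The set $U$ is admissible if and only if it misses a club of $y$ for every $y\in Y\setminus U$ of uncountable cofinality. In particular, supports are admissible, and so are finite unions of admissible sets.
\end{lemma}

\begin{proof}
If the condition fails at $y$, then $U$ contains some $\oo{a}{y}$. This interval is countably compact, so it meets only finitely many pieces of a partition of $U$ into compact open sets. Such a partition would therefore force $y\in U$. If the condition holds, each maximal interval of $U$ is compact or has countable cofinality, hence is a disjoint union of compact open intervals. The last assertions follow from Lemma~\ref{lem:strat} and from the stability of clubs under finite intersections.
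\end{proof}

Thus all open subsets of a countable ordinal are admissible, and the admissible subsets of $\omega_1$ are the nonstationary open ones.

A set $A$ \emph{splits} $B$ if $B$ meets both $A$ and its complement. A family of disjoint compact open sets is \emph{null} if each clopen set splits only finitely many of its members. Disjoint clopen intervals form a null family, and so does a disjoint sequence of compact open sets converging to a point. Replacing each member of a null family by a null family of its subsets gives a null family. Arbitrary homeomorphisms of the members of a null family can be \emph{glued}: extended by the identity, they define a homeomorphism of $Y$, because a clopen set is altered only inside finitely many members.

We say that $h$ is \emph{block-diagonal in $U$} if it is obtained in this way from a null family of subsets of $U$, its \emph{blocks}. It is \emph{compactly supported in $U$} if one block suffices. The union of a compact open set $L\subseteq U$ with all the blocks meeting $L$ is compact and open. This has two consequences.
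\begin{itemize}
\item[(B1)] If $c$ is compactly supported and $h$ is block-diagonal in $U$, then $ch$ is block-diagonal in $U$.
\item[(B2)] A product $hk$ of two block-diagonal elements can be rewritten so that the blocks of $h$ avoid $L$: transfer to $k$ the action of $h$ on the blocks meeting $L$.
\end{itemize}

Three proofs below proceed by induction on $x$. The case $x=0$ is trivial, and the induction hypothesis applies to each clopen interval not containing $x$, together with the trace of $U$ on it. There are always three cases.
\begin{itemize}
\item[(a)] The point $x$ is isolated or lies in $U$. Then $U\cap\oc{a}{x}$ is compact for some $a<x$.
\item[(b)] The point $x\notin U$ has cofinality $\omega$.
\item[(c)] The point $x\notin U$ has uncountable cofinality.
\end{itemize}
In the last two cases, call $U$ \emph{recurrent} if each rank occurring in $U$ occurs in $U\cap\oc{a}{x}$ for all $a<x$. Some $U\cap\oc{a}{x}$ is recurrent: minimise the least missing rank. The \emph{gaps} of a club $\{\delta_0<\delta_1<\cdots\}$ of $x$ are the intervals $[0,\delta_0]$ and $\oc{\delta_\xi}{\delta_{\xi+1}}$. They form a null family, which covers everything except $x$ and the limit points of the club.

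\begin{lemma}\label{lem:club}
In case \textup{(c)}, let $U$ be admissible and recurrent. There is a club $C$ of $x$, disjoint from $U$, whose gaps $B$ have the following property. If $U$ has a largest rank, then this rank occurs infinitely often in $U\cap B$; otherwise, $U\cap B$ has no largest rank. Every club contained in $C$ has the same property.
\end{lemma}

\begin{proof}
Given $\delta<x$, we look for $\delta'\in\oo{\delta}{x}$ outside $U$ such that $\oc{\delta}{\delta'}$ has the property; the first gap is found in the same way. If $U$ has a largest rank, any large enough $\delta'\notin U$ will do. Otherwise, start with $\epsilon_0\in\oo{\delta}{x}$ outside $U$. As long as $U\cap\oc{\delta}{\epsilon_n}$ has a largest rank, choose $\epsilon_{n+1}<x$ outside $U$ such that $U\cap\oc{\epsilon_n}{\epsilon_{n+1}}$ has a point of larger rank. Take $\delta'=\sup\epsilon_n$. Now iterate, taking suprema at limit stages; these stay outside the open set $U$. The gaps of a smaller club are unions of gaps and points of $C$, whence the last assertion.
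\end{proof}

\subsection{Definition of the flux}

For each rank $\beta$, let $\Ring_\beta=\Ring_\beta(U)$ be the ring of clopen sets $A\subseteq Y$ such that $A\cap U$ has no point of rank $>\beta$. Let $g\in G_U$ and $A\in\Ring_\beta$. The compact open set $A\mathbin\triangle gA$ lies in $(A\cap U)\cup g(A\cap U)$, so it has finitely many points of rank $\beta$. We may therefore define the \emph{flux} $\Phi_U(g)$ as the family of finitely additive functions
\[
 \Phi_U(g)_\beta\colon\Ring_\beta\to\Int,\qquad A\mapsto\sum_{\rk y=\beta}\bigl(1_{gA}(y)-1_A(y)\bigr).
\]
The identity $1_{fgA}-1_A=(1_{gA}-1_A)\circ f^{-1}+(1_{fA}-1_A)$ shows that $\Phi_U$ is a morphism.

Let $M(U)$ be the abelian group of all families $\mu=(\mu_\beta)$ of finitely additive functions $\mu_\beta\colon\Ring_\beta\to\Int$ such that:
\begin{itemize}
\item[(M1)] $\mu_\beta(A)=0$ if $A\cap U$ has finitely many points of rank $\beta$;
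\item[(M2)] $\mu_\beta(Y)=0$ if $Y\in\Ring_\beta$;
\item[(M3)] if $y$ has uncountable cofinality and has a neighbourhood in $\Ring_\beta$, then $\mu_\beta(\oc{\delta}{y})=0$ for all $\delta$ in some club of $y$.
\end{itemize}
Fluxes clearly satisfy (M1) and (M2). They satisfy (M3) by (M1) if $y\in U$, and by Lemma~\ref{lem:strat} otherwise. Condition (M1) says that $\mu_\beta$ is a measure on a part of the boundary of $U$, namely the set of points near which $\beta$ is the largest rank in $U$.

\begin{theorem}\label{th:flux}
Let $U$ be admissible. The morphism $\Phi_U\colon G_U\to M(U)$ is onto. Its kernel is the subgroup generated by the involutions of $G_U$, and each element of the kernel is a product of $44$ of them.
\end{theorem}

The proof occupies the next two subsections. Involutions have zero flux because $M(U)$ is torsion-free. So do elements that are block-diagonal in $U$: for such an element, each $A\in\Ring_\beta$ is the disjoint union of an invariant set and a compact open subset of $U$, to which (M1) applies.

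Nonzero fluxes come from \emph{shifts}. Let $(C_k)_{k\in\Int}$ be disjoint $\beta$-cells in $U$ converging to $y^\pm$ as $k\to\pm\infty$. Let $s$ map each $C_k$ homeomorphically onto $C_{k+1}$ and fix all other points. Then $s\in G_U$ and
\begin{equation}\label{eq:shift}
 \Phi_U(s)_\beta(A)=1_A(y^-)-1_A(y^+),\qquad \Phi_U(s)_\gamma=0\quad(\gamma\neq\beta).
\end{equation}
Indeed, $s$ moves no point of rank $>\beta$; and for $\gamma<\beta$, a set in $\Ring_\gamma$ avoids $y^\pm$, hence meets $\supp s$ in a compact set.

\subsection{The kernel}

In this subsection, $U$ need not be admissible.

\begin{lemma}\label{lem:correct}
Let $g\in G_U$ have zero flux and let $A$ be clopen. There is $c$, compactly supported in $U$, such that $cgA=A$.
\end{lemma}

\begin{proof}
The sets $P=A\setminus gA$ and $Q=gA\setminus A$ are compact open subsets of $U$. We may assume that $P\cup Q$ is nonempty; let $\beta$ be its rank. If $U\cap A\cap gA$ contains a cell $Z$ of rank $>\beta$, then $Q\cup Z\cong P\cup Z$ by (F1). Otherwise $A\in\Ring_\beta$, so $P$ and $Q$ have the same number of points of rank $\beta$. They are then homeomorphic, and we put $Z=\emptyset$. In both cases there is a homeomorphism $gA\to A$ which is the identity outside $Q\cup Z$. Do the same for $Y\setminus A$ and combine the two maps.
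\end{proof}

The following fragmentation result goes back, for $\Sym(\Nat)$, to arguments of Galvin \cite{Galvin}; see also \cite{B+}.

\begin{proposition}\label{prop:two}
Each $g\in G_U$ of zero flux is a product of two elements that are block-diagonal in $U$.
\end{proposition}

\begin{proof}
We use the induction described above.

(a) By Lemma~\ref{lem:correct} and (B1), we may assume that $g$ preserves $\oc{a}{x}$. On this interval it is compactly supported in $U$, and the induction hypothesis applies to $[0,a]$.

(b) Let $W$ be a final interval, that is, a nonempty set $\oc{a}{x}$. By Lemma~\ref{lem:correct}, some $g'=c'g$ preserves $W$, with $c'$ compactly supported in $U$. Since $x\notin U$, the maps $g'$ and $g$ agree on a final interval $A\subseteq W$. The same lemma, applied to $g'$ inside $W$, yields $c$ compactly supported in $U\cap W$ with $cgA=A$.

Repeating this, we get final intervals $W_1\supseteq A_1\supsetneq W_2\supseteq A_2\supsetneq\cdots$ with intersection $\{x\}$, and elements $c_n$ supported in compact open sets $L_n\subseteq (U\cap W_n)\setminus W_{n+1}$, such that $c_ngA_n=A_n$. Glue the $c_n$ into a block-diagonal element $c$. For $m\neq n$, the set $L_m$ is contained in $A_n$ or disjoint from it, so $cgA_n=A_n$.

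Thus $cg$ has zero flux and preserves the intervals $Y_n=A_{n-1}\setminus A_n$, where $A_0=Y$. By induction, it acts on $Y_n$ as a product $h_nk_n$ of two elements block-diagonal in $U\cap Y_n$. Only finitely many $L_m$ meet $Y_n$, so by (B2) we may assume that the blocks of $h_n$ avoid all of them. Gluing gives $cg=hk$, and $c^{-1}h$ is block-diagonal, its blocks being those of $h$ and the sets $L_m$.

(c) By Lemma~\ref{lem:strat}, $g$ fixes a club of $x$ pointwise and preserves its gaps. Apply the induction hypothesis in each gap and glue.
\end{proof}

It remains to treat a single block, with a bound independent of its rank. We use a classical swindle, compare \cite{Anderson}. If $f$ is a homeomorphism of a space $Z$, then on $Z\times\Nat$ we have
\begin{equation}\label{eq:swindle}
 (f,1,1,\dots)=(f,f^{-1},f,f^{-1},\dots)\,(1,f,f^{-1},f,\dots).
\end{equation}
On two copies of $Z$, the map $(f,f^{-1})$ is the exchange of the copies by means of $f$, followed by their exchange by means of the identity. So the left-hand side of~\eqref{eq:swindle} is a product of four involutions.

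\begin{proposition}\label{prop:22}
Every homeomorphism of a compact ordinal space is a product of $22$ involutions.
\end{proposition}

\begin{proof}
A permutation of a finite set is a product of two involutions. So let the space $Y$ be a sum of $d$ identical $\alpha$-cells, with $\alpha>0$, and let $U$ be the complement of the $d$ points of rank $\alpha$. Multiplying the given homeomorphism $g$ by a permutation of the cells, at the cost of two involutions, we get $g\in G_U$.

A set in $\Ring_\gamma$ with $\gamma+1<\alpha$ is contained in $U$. Hence $\Phi_U(g)=0$ if $\alpha$ is a limit. If $\alpha=\beta+1$, the flux is determined by the values of $\Phi_U(g)_\beta$ on the $d$ cells. These form a vector of sum zero, say $\sum_{i<d} a_i(e_i-e_{i+1})$. By (F4), the union of the cells numbered $i$ and $i+1$ is the two-point compactification of $C\times\Int$, with $C$ a $\beta$-cell. Its translations are products of two reflections, and their fluxes are the multiples of $e_i-e_{i+1}$. Treating all even $i$ at once, and then all odd $i$, we cancel the flux with four involutions.

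By Proposition~\ref{prop:two}, it now suffices to write an element $k$, block-diagonal in $U$, as a product of eight involutions. Only finitely many blocks meet several of the $d$ cells. After moving these blocks into the first cell, $k$ preserves each cell. We may thus assume that $Y=[0,x]$ and $U=\co{0}{x}$, with $x=\omega^\alpha$.

Suppose that $x$ has cofinality $\omega$. Removing from a clopen neighbourhood of $x$ the blocks that it splits leaves an invariant one. Hence $U$ is the sum of a sequence of $k$-invariant compact open sets. Either $\alpha=\beta+1$ and infinitely many of these have rank $\beta$, or their ranks are cofinal in the limit ordinal $\alpha$. We can therefore distribute them into two sets $Z$ and $Z'$, each having infinitely many points of every rank $<\alpha$. By (F4), $U\cong Z\times\Nat$ with $Z$ as the first copy. By~\eqref{eq:swindle}, the action of $k$ on $Z$ is a product of four involutions of $U$, and these extend to $Y$. The same goes for $Z'$.

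Suppose that $x$ has uncountable cofinality, so that $\alpha$ is a limit. By Lemma~\ref{lem:strat}, $k$ fixes a club pointwise and preserves its gaps $B_\xi$, which we list in increasing order. Thinning out the club, we may assume that $B_{\xi+1}$ always has larger rank than $B_\xi$. Then $B_\xi\cup B_{\xi+1}$ contains an open copy of the one-point compactification of $B_\xi\times\Nat$, with $B_\xi$ as the first copy. So the action of $k$ on $B_\xi$ is a product of four involutions supported in the interval $B_\xi\cup B_{\xi+1}$. Glue these over the even $\xi$, and then over the odd $\xi$.
\end{proof}

Applying Proposition~\ref{prop:22} in every block and gluing, we see that an element block-diagonal in $U$ is a product of $22$ involutions of $G_U$. With Proposition~\ref{prop:two}, this proves the assertions of Theorem~\ref{th:flux} about the kernel.

\subsection{The image}

\begin{proposition}
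If $U$ is admissible, every $\mu\in M(U)$ is a flux.
\end{proposition}

\begin{proof}
Call a clopen set $A$ \emph{balanced} if $\mu_\beta(A)=0$ whenever $A\in\Ring_\beta$. By (M1), this can fail only when $\beta$ is the largest rank of $A\cap U$ and occurs there infinitely often. On a balanced interval $A$, the family $\mu$ restricts to an element of $M(A\cap U)$, computed in $A$.

Let first $Y=A\sqcup A'$ be a partition into two clopen intervals. We claim that both become balanced after subtracting a flux from $\mu$. Suppose that $\mu_\beta(A)\neq0$. Then $A\cap U$ has infinitely many points of rank $\beta$. So does $A'\cap U$, since otherwise $A'\in\Ring_\beta$ and $\mu_\beta(A')=0$, against (M2). By (F2) and~\eqref{eq:shift}, a power of a shift from $A$ to $A'$ makes $A$ balanced. If now $\mu_\gamma(A')\neq0$, then $A\notin\Ring_\gamma$ by (M2). The same operation for $A'$, which changes only $\mu_\gamma$, therefore leaves $A$ balanced. This proves the claim, and allows us to treat $A$ and $A'$ separately.

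We now argue by induction. Case (a) follows from the claim, as $\mu$ vanishes on the subsets of $\oc{a}{x}$ by (M1). In the other cases, we split off an initial interval and assume that $U$ is recurrent.

(b) Cut $\co{0}{x}$ into consecutive clopen intervals $Y_0,Y_1,\dots$ For each $n$ such that $Y_n$ is not balanced, let $\beta_n$ be the largest rank of $U\cap Y_n$. By recurrence, we can choose $\beta_n$-cells $C_{n,k}\subseteq U$ for $k\geq0$, each inside some $Y_m$ with $m>n$, in such a way that no $Y_m$ is used for two pairs $(n,k)$. The cell possibly chosen in $Y_n$ has at most one point of rank $\beta_n$. Away from it, choose in $U\cap Y_n$ a convergent sequence of disjoint $\beta_n$-cells $C_{n,k}$, $k<0$.

We obtain shifts $s_n$ from a point of $Y_n$ to $x$. Their supports are disjoint and converge to $x$, so every product $\prod s_n^{m_n}$ is an element of $G_U$. Only $s_n$ contributes to its flux on $Y_n$. Subtracting the flux of a suitable product, we make all the $Y_n$ balanced. Realise $\mu$ on each $Y_n$ by induction and glue, obtaining $g\in G_U$. Then $\nu=\mu-\Phi_U(g)$ vanishes on the sets not containing $x$. If $A\in\Ring_\beta$ contains $x$, then $Y\in\Ring_\beta$ by recurrence, and $\nu_\beta(A)=\nu_\beta(Y)-\nu_\beta(Y\setminus A)=0$.

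(c) Let $C$ be given by Lemma~\ref{lem:club}. If $U$ has a largest rank $\beta$, shrink $C$ by (M3) so that $\mu_\beta(\oc{\delta}{x})=0$ for $\delta\in C$. Then all intervals $[0,a]$ and $\oc{a}{b}$ with $a,b\in C\cup\{x\}$ are balanced. Indeed, if $U$ has a largest rank $\beta$, only $\mu_\beta$ matters for them, and it vanishes by additivity and (M2); otherwise their traces on $U$ have no largest rank. Realise $\mu$ on each gap by induction and glue. The resulting flux agrees with $\mu$ on the subsets of gaps, and also on the above intervals, which are invariant. Every clopen set is a finite disjoint union of sets of these two kinds.
\end{proof}

Theorem~\ref{th:flux} is now proved.

\subsection{Divisibility}

For an integer $m\geq1$, call an open set \emph{$m$-divisible} if it is the union of a null family of compact open sets whose degrees are multiples of $m$. By (F1), such a set has the form $Z\times\{1,\dots,m\}$. By gluing, the permutations of the second factor, extended by the identity, are homeomorphisms of $Y$.

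\begin{proposition}\label{prop:div}
An admissible set $U$ which is not capped is $m$-divisible for every $m$.
\end{proposition}

\begin{proof}
It is enough to show that $U\setminus R$ is $m$-divisible for some compact open $R\subseteq U$. Indeed, let $R$ be nonempty of rank $\beta$, and consider a null family for $U\setminus R$. If one of its members has rank $>\beta$, add $R$ to that member. Otherwise, as $U$ is not capped, infinitely many members have rank $\beta$. Since $Y$ is sequentially compact and the family is null, a sequence of these converges to a point. Cut $R$ and the terms of this sequence into $\beta$-cells, and regroup the cells $m$ at a time.

We argue again by induction. By (F3), the trace of $U$ on a clopen interval not containing $x$ is $m$-divisible up to a compact open set. This settles case (a).

(b) Cut $\co{0}{x}$ into a sequence of clopen intervals $Y_n$, and remove from each $U\cap Y_n$ a compact open set $R_n$ so that the rest is $m$-divisible. By (F3), $\bigcup R_n$ is the union of a compact open set and a disjoint set $Z$ that is not capped. If $Z$ is nonempty, then $Z\cong Z\times\{1,\dots,m\}$ by (F4), so $Z$ is the sum of a sequence of compact open sets with degrees divisible by $m$. This sequence converges to $x$ because $Z$ is closed in $\co{0}{x}$, hence it is null.

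(c) Discarding an initial interval, assume that $U$ is recurrent. The traces of $U$ on the gaps of Lemma~\ref{lem:club} cover $U$ and are not capped, so the induction hypothesis applies to them.
\end{proof}

\section{\texorpdfstring{The normal subgroups of $\Homeo(X)$}{The normal subgroups of Homeo(X)}}

Let now $X$ be any infinite ordinal and $G=\Homeo(X)$, viewed as an abstract group. Put $Y=X$ if $X$ is compact, and $Y=X+1$ otherwise. Then $G$ acts on $Y$ and contains $G_U$ for every open $U\subseteq X$.

Let $T$ be the finite set of points of largest rank if $X$ is capped, and the empty set otherwise. The open set $X_0=X\setminus T$ is not capped. Let $G_0$ be the fixator of $T$. Permuting disjoint identical cells around the points of $T$ gives a subgroup $\Sigma\cong\Sym(T)$, and $G=G_0\rtimes\Sigma$. For $X=\omega^\alpha$ or $\omega^\alpha+1$, and in particular for $\omega_1=\omega^{\omega_1}$, we have $G=G_0$.

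\subsection{Ideals and their modules}

A \emph{$\beta$-frame} is a finite family of disjoint $\beta$-cells in $X_0$, all identified with one model. A frame with $m$ members defines a copy of $\Sym(m)$ in $G$, whose transpositions we call \emph{$\beta$-transpositions}. If $\beta$ occurs in $X_0$, there are $\beta$-frames of any size disjoint from finitely many given $\beta$-cells. Hence $G$ is transitive on the $\beta$-cells of $X_0$, and on the points of $X$ of any given rank.

By an \emph{ideal} we mean a nonempty $G$-invariant family $I$ of admissible subsets of $X_0$, stable under finite unions and under taking admissible subsets. It defines a normal subgroup
\[
 G(I)=\{g\in G:\supp g\in I\}=\bigcup_{U\in I}G_U.
\]
For $U\subseteq V$, we have $\Ring_\beta(V)\subseteq\Ring_\beta(U)$, and restriction is a morphism $M(U)\to M(V)$ compatible with fluxes. By Theorem~\ref{th:flux}, the flux maps $G(I)$ onto the direct limit $M(I)=\varinjlim_{U\in I}M(U)$. Conjugation corresponds to the action $(g\mu)_\beta(A)=\mu_\beta(g^{-1}A)$ of $G$ on $M(I)$.

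A rank $\beta$ \emph{occurs} in $I$ if it occurs in some member; $I$ then contains all $\beta$-cells of $X_0$. We say that $I$ is \emph{capped at $\beta$} if $\beta$ occurs in $I$, but only finitely often in each member. There is at most one such $\beta$. When it exists, each element of $G(I)$ induces a finitary permutation of the points of rank $\beta$, and so has a \emph{sign} in $\Int/2$. Put
\[
 K(I)=\begin{cases} M(I)\times\Int/2&\text{if $I$ is capped,}\\ M(I)&\text{otherwise.}\end{cases}
\]
Flux and sign define a $G$-equivariant morphism $\chi_I\colon G(I)\to K(I)$. It is onto, since a $\beta$-transposition has zero flux and is odd when $I$ is capped at $\beta$. We write $E(I)$ for its kernel.

\subsection{The classification}

The \emph{level} of a normal subgroup $N$ of $G$ is the ideal of all admissible subsets of $X_0$ that are covered by finitely many supports of elements of $N$. We need a version of Kat\v etov's three-colour lemma \cite{Katetov}.

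\begin{lemma}\label{lem:colour}
The support of any $g\in G$ is a union of three open sets $V$ such that $gV\cap V=\emptyset$.
\end{lemma}

\begin{proof}
Since $\supp g$ is admissible, it has a partition into compact open sets $B$ with $gB\cap B=\emptyset$. Well-order the pieces and colour them in turn, giving $y$ the least colour in $\{1,2,3\}$ not already given to $gy$ or $g^{-1}y$. By induction, the colouring is locally constant on each piece.
\end{proof}

\begin{proposition}\label{prop:key}
A normal subgroup $N$ of $G$ of level $I$ contains $E(I)$.
\end{proposition}

\begin{proof}
Call an open set $V\subseteq X$ \emph{displaced} if $nV\cap V=\emptyset$ for some $n\in N$. The image of $G_V$ in $G/N$ is then abelian, by Higman's argument \cite{Higman}: each $f\in G_V$ is congruent to $nfn^{-1}$, which commutes with $G_V$. By Lemma~\ref{lem:colour}, each member of $I$ is covered by finitely many displaced sets.

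\emph{Step 1. If $\beta$ occurs in $I$, all $\beta$-transpositions are congruent modulo $N$.} There are $n\in N$ and a $\beta$-cell $B\subseteq X_0$ with $nB\cap B=\emptyset$. In $X_0$, choose a $\beta$-cell $B'$ disjoint from $B\cup nB$, and another one $D$ disjoint from $B$, $B'$, $nB$ and $nB'$. Let $s$ transpose $B$ and $B'$, and let $u$ transpose $nB$ and $D$. As $u$ commutes with $s$, the commutator of $u$ and $nsn^{-1}$ lies in $N$. It is a $3$-cycle of the frame $(nB',nB,D)$.

If $N$ contains a $3$-cycle of a frame, it contains the alternating group of every larger frame. Any two $\beta$-frames are disjoint from a common third one with three members, so $N$ contains the alternating group of every $\beta$-frame. Hence disjoint $\beta$-transpositions are congruent, and arbitrary ones are compared through a third.

\emph{Step 2. If moreover $I$ is not capped at $\beta$, they belong to $N$.} Some displaced set $V\subseteq X_0$ has infinitely many points of rank $\beta$. Permuting a convergent sequence of disjoint $\beta$-cells in $V$ gives a copy of $\Sym(\Nat)$ in $G_V$. This group is perfect, so it lies in $N$, and it contains a $\beta$-transposition.

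\emph{Step 3. Involutions.} Let $\tau\in G(I)$ be an involution. We claim that $\tau\in N$ if $I$ is not capped, and that $\tau\equiv t^{e}$ modulo $N$ if $I$ is capped at $\beta$, where $t$ is a fixed $\beta$-transposition and $e$ is the sign of $\tau$.

The set $A=\{y: y<\tau y\}$ is open, and $\supp\tau=A\sqcup\tau A$. In particular $A\in I$. For $Z$ relatively clopen in $A$, let $\tau_Z$ agree with $\tau$ on $Z\cup\tau Z$ and with the identity elsewhere. This is an involution of $G(I)$; it is continuous at the fixed points of $\tau$ because $\tau_Zy\in\{y,\tau y\}$ for all $y$. Subdividing a partition of $A$ into compact open sets, we get a finite partition of $A$ into displaced open sets $A_j$. Then $\tau=\prod\tau_{A_j}$, so we may assume that $A$ is displaced.

By (F3) and Proposition~\ref{prop:div}, $A=R\sqcup A'$, where $R$ is compact open and $A'=Z\times\{1,\dots,4\}$ is $4$-divisible. Write $(z,i+4)$ for $\tau(z,i)$. All permutations of the second factor of $Z\times\{1,\dots,8\}$ extend by the identity to elements of $G$, since this holds for $\Sym(4)$ and for the transpositions $(i,i+4)=\tau_{Z\times\{i\}}$. The preimage of $N$ in $\Sym(8)$ is normal. It contains $\Alt(4)$ because $A$ is displaced, hence it contains $\Alt(8)$. Therefore
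\[
 \tau_{A'}=(1,5)(2,6)(3,7)(4,8)\in N.
\]
If $I$ is capped, $\tau_{A'}$ has sign zero, as its four factors have the same sign. Finally, cutting $R$ into cells expresses $\tau_R$ as a product of $\gamma$-transpositions, for a rank $\gamma$ occurring in $I$. Steps 1 and 2 now give the claim for $\tau=\tau_R\tau_{A'}$.

To conclude, let $g\in E(I)$. Then $\Phi_U(g)=0$ for some $U\in I$ containing $\supp g$. By Theorem~\ref{th:flux}, $g$ is a product of involutions of $G(I)$. If $I$ is capped, their signs add up to zero. So $g\in N$ by Step 3.
\end{proof}

\begin{theorem}\label{th:main}
Let $X$ be an infinite ordinal and $G=\Homeo(X)$.
\begin{enumerate}
\item For each ideal $I$, the group $E(I)$ is perfect, has level $I$ and equals $[G(I),G(I)]$. Thus $K(I)$ is the abelianisation of $G(I)$.
\item The normal subgroups of $G$ contained in $G_0$ are exactly the groups
\[
 N(I,L)=\chi_I^{-1}(L),
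\]
where $I$ is an ideal and $L$ is a $G$-submodule of $K(I)$. The pair $(I,L)$ is unique. We have $N(I,L)\leq N(I',L')$ if and only if $I\subseteq I'$ and the natural map $K(I)\to K(I')$ sends $L$ into $L'$.
\item An arbitrary normal subgroup $N$ of $G$, of level $I$, satisfies $E(I)\leq N\leq G(I)\rtimes\Sigma$. It is thus the preimage of a subgroup of $K(I)\rtimes\Sym(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $H'$ and $H''$ be the first two derived subgroups of $G(I)$; they are normal in $G$. Each $U\in I$ is the union of a $5$-divisible set and finitely many cells. The former is the support of a $5$-cycle, for an action of $\Alt(5)$ by elements of $G(I)$. Each of the latter belongs to a frame with five members, so it lies in the support of another such $5$-cycle. As $\Alt(5)$ is perfect, these elements belong to $H''$. Hence $H''$ has level $I$, and Proposition~\ref{prop:key} gives $E(I)\leq H''\leq H'\leq E(I)$.

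(2) The groups $N(I,L)$ are normal. They have level $I$ by (1), whence uniqueness. Conversely, let $N\leq G_0$ be normal in $G$, of level $I$. Then $N\leq G(I)$ because supports are admissible, and $N\geq E(I)$ by Proposition~\ref{prop:key}. The criterion for inclusion follows from the monotonicity of the level.

(3) We may assume that $N$ moves a point of $T$. It then moves points of all ranks, hence every point of $X$ by normality. So each compact subset of $X$ is covered by finitely many supports of elements of $N$. Write $n\in N$ as $g\sigma$, with $g\in G_0$ and $\sigma\in\Sigma$. Then $\supp g\subseteq\supp n\cup\supp\sigma$, and $\supp\sigma$ is compact. Thus $g\in G(I)$. The lower bound is again Proposition~\ref{prop:key}.
\end{proof}

\begin{corollary}\label{cor:perfect}
The perfect normal subgroups of $G$ contained in $G_0$ are exactly the groups $E(I)$. An element $h\in G_0$ lies in the normal closure in $G$ of $g\in G_0$ if and only if $\supp h$ is covered by finitely many translates of $\supp g$ and $\chi_I(h)$ lies in the submodule generated by $\chi_I(g)$, where $I$ is the ideal generated by $\supp g$.\qed
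\end{corollary}

\subsection{Simple quotients}

Let $I_{\max}$ be the ideal of all admissible subsets of $X_0$. It is not capped, and $G(I_{\max})=G_0$. Moreover,
\begin{equation}\label{eq:max}
 E(I_{\max})=\ker\Phi_{X_0},
\end{equation}
even if $X_0$ is not admissible. One inclusion holds by restriction. For the other, Proposition~\ref{prop:two} writes an element of $\ker\Phi_{X_0}$ as a product of two block-diagonal ones, and each of these has zero flux relative to the union of its blocks, which is admissible.

For successor $\alpha$, the next statement is due to \cite{B+}.

\begin{corollary}\label{cor:simple}
Let $X=\omega^\alpha$ with $\alpha\geq1$. The homeomorphisms that, for some $\beta<\alpha$, move only finitely many points of rank $\beta$ form the largest proper normal subgroup of $G$. In particular, the union of the fixators of the derived subsets $\omega_1^{(\beta)}$, $\beta<\omega_1$, is the largest proper normal subgroup of $\Homeo(\omega_1)$.
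\end{corollary}

\begin{proof}
Call an open subset of $X$ \emph{large} if it has infinitely many points of each rank $<\alpha$. By (F2), a finite union of open sets is large only if one of them is. So the elements whose support is not large form a normal subgroup. There is a large admissible set, namely $X$ if $\alpha$ is a successor and $\bigcup_{\gamma<\alpha}\oc{\omega^\gamma}{\omega^{\gamma+1}}$ otherwise. It is covered by finitely many supports, by Theorem~\ref{th:main}(1), so this subgroup is proper.

Here $X_0=X$ and $Y\setminus X$ is one point, so $\Phi_X=0$ by (M1) and (M2). Thus $G=E(I_{\max})$ by~\eqref{eq:max}. By Proposition~\ref{prop:key}, it remains to cover each admissible set $V\subseteq X$ by finitely many translates of a given large set $U$.

If $\alpha=\beta+1$, then $U$ contains a sequence of disjoint $\beta$-cells converging to $\omega^\alpha$. The union $Z$ of every second one is clopen in $X$, and $Z\cong X\setminus Z$ by (F4). So two translates of $U$ cover $X$.

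If $\alpha$ is a limit, choose a club of $\omega^\alpha$ whose gaps $B_\xi$ cover $V$, and such that $U\cap B_{\xi+1}$ always has a point of rank larger than the rank of $B_\xi$. (Take a cofinal sequence if there is one, and a club disjoint from $V$ otherwise.) Exchange $B_\xi$ with an open copy of it in $U\cap B_{\xi+1}$. Gluing over the even $\xi$, and then over the odd $\xi$, gives two translates of $U$ that cover $V$.
\end{proof}

\section{Further remarks}

\begin{remark}
The fixator of $\omega_1^{(\beta)}$ is $G(I)$, where $I$ consists of the admissible sets with all ranks $<\beta$. Theorem~\ref{th:main} therefore computes the abelianisations of the closed normal subgroups found in \cite{G2}. For $\beta=1$, the ideal has a largest member, the set of isolated points. An element of $M(I)$ is then determined by the function $\lambda\mapsto\mu_0([0,\lambda])$ on the countable limit ordinals $\lambda>0$, and (M3) is the only constraint on this function. So the abelianisation of the fixator of $\omega_1^{(1)}$ is the group of integer-valued functions on $\omega_1^{(1)}$ with nonstationary support.
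\end{remark}

\begin{remark}
Let $X$ be compact, of rank $\alpha>0$ and degree $d$. By~\eqref{eq:max} and the computation in the proof of Proposition~\ref{prop:22}, the abelianisation of $G_0$ is trivial if $\alpha$ is a limit. If $\alpha$ is a successor, it is the group $\Lambda\cong\Int^{d-1}$ of vectors of sum zero in $\Int^d$. The case $\alpha=1$ is in \cite{B+}, where larger ranks are left open. A normal subgroup not contained in $G_0$ has level $I_{\max}$, by the proof of Theorem~\ref{th:main}(3). It therefore comes from a normal subgroup of $\Sym(d)$ in the first case, and of the affine symmetric group $\Lambda\rtimes\Sym(d)$ in the second.
\end{remark}

\begin{remark}
The results of \cite{G2} hold for all locally compact scattered spaces, whereas our proofs rely on the classification (F1). Abstract quotients behave differently in that generality: every countable group is a quotient of the homeomorphism group of some locally compact scattered space of height $\omega_1$ \cite{DS}.\footnote{The introduction of \cite{B+} infers the same for $\Homeo(\omega_1)$. This is incompatible with Corollary~\ref{cor:simple}. The spaces of \cite{DS} are specially constructed and have countable levels, so they are not the ordinal $\omega_1$.}
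\end{remark}

\appendix

\section{Ordinals of finite rank}

We list the ideals for $X=\omega^n$, where $1\leq n<\omega$. Let $P_n$ be the set of nonempty subsets of $\{0,\dots,n\}$ other than $\{n\}$, ordered by
\[
 S'\preceq S\iff \min S'\leq\min S\ \text{ and }\ S'\subseteq[0,\min S]\cup S.
\]

\begin{theorem}\label{th:finite}
The ideals for $\omega^n$, and hence the perfect normal subgroups of $\Homeo(\omega^n)$, form a lattice isomorphic to the lattice of down-sets of $P_n$.
\end{theorem}

It is convenient to work in $Y_n=\oc{0}{\omega^n}$, which has the same homeomorphism group. For any subset $Z\subseteq Y_n$, let $Z^{\{s\}}$ be the set of its points of rank $s$. For $s>\max S$, let $Z^{S\cup\{s\}}$ be the set of points of rank $s$ in the closure of $Z^S$. The \emph{profile} $\pr Z$ is the set of all nonempty $S$ such that $Z^S\neq\emptyset$. It is invariant under homeomorphisms, and $\pr(Z\cup Z')=\pr Z\cup\pr Z'$.

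\begin{lemma}\label{lem:profile}
If $\pr Z\subseteq\pr Z'$, then $Z$ is covered by finitely many translates of $Z'$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from the one-point space $Y_0$. The derived subset of $Y_n$ is a copy of $Y_{n-1}$. The \emph{column} of a point $\omega\xi+\omega$ of rank one is the interval $\oc{\omega\xi}{\omega\xi+\omega}$. Each homeomorphism of the derived subset extends to $Y_n$ by increasing bijections between columns; the extension is continuous because the columns form a null family. The induction hypothesis thus takes care of the non-isolated points of $Z$, and we may assume that $Z$ and $Z'$ consist of isolated points.

Let $Z_1$ be the set of points of rank one whose column meets $Z$, and $Z_\infty$ the set of those whose column meets $Z$ in an infinite set. For $S\subseteq\{2,\dots,n\}$, we have
\begin{align*}
 \{0\}\cup S\in\pr Z&\iff\{1\}\cup S\in\pr Z_1,\\
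 \{0,1\}\cup S\in\pr Z&\iff\{1\}\cup S\in\pr Z_\infty.
\end{align*}
By induction, after replacing $Z'$ by a finite union of translates, we get $Z_1\subseteq Z'_1$ and $Z_\infty\subseteq Z'_\infty$.

If $D'$ is an infinite subset of a countable set $D$, then $D=D'\cup\pi D'$ for some permutation $\pi$. Using this in each column and gluing, we cover the part of $Z$ in the columns of $Z_\infty$ by two translates of $Z'$. Next, cut the well-ordered set $Z_1\setminus Z_\infty$ into consecutive runs of type $\omega$ and a finite remainder. For each run, let $D$ consist of the points of $Z$ in its columns, together with one point of $Z'$ from each of them. Then $D$ has order type $\omega$, so its permutations are homeomorphisms. Different runs occupy disjoint clopen intervals, so gluing gives two translates of $Z'$ covering all these sets $D$. Only finitely many isolated points are left.
\end{proof}

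\begin{proof}[Proof of Theorem~\ref{th:finite}]
Let $U\subseteq Y_n\setminus\{\omega^n\}$ be open. Like any profile, $\pr U$ is stable under deleting a non-minimal element from one of its members. By (F2), it is also stable under adding elements below the minimum. Hence it is a down-set of $P_n$.

Given $S=\{s_0<\dots<s_k\}\in P_n$, let $U_S$ be the union of the intervals $\oc{p}{p+\omega^{s_0}}$, where $p=\omega^{s_k-1}m_k+\dots+\omega^{s_1-1}m_1$ with $m_i\in\Nat$. Its closure is obtained by adding, for $1\leq i\leq k$, the points
\[
 \omega^{s_k-1}m_k+\dots+\omega^{s_{i+1}-1}m_{i+1}+\omega^{s_i},
\]
which have rank $s_i$. So $\pr U_S$ is the down-set generated by $S$. Consequently, $I\mapsto\bigcup_{U\in I}\pr U$ maps the ideals onto the down-sets. As $P_n$ is finite, this union is the profile of a single member of $I$. By Lemma~\ref{lem:profile}, $I$ consists of all the open sets whose profile is contained in it. Conclude with Corollary~\ref{cor:perfect}.
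\end{proof}

For $n=1$ there are three ideals, with $K(I)=0$, $\Int/2$ and $0$, and we recover the four normal subgroups of $\Sym(\Nat)$. For $n=2$ there are ten. They are listed below by the maximal elements of their down-sets. Here $\Int^{(\Nat)}$ is the group of finitely supported sequences, and $\Int^{(\Nat)}_0$ is its subgroup of sequences of sum zero. The coordinates are the fluxes at the points of rank one, which $G$ permutes arbitrarily.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l@{\qquad\qquad}l|l}
 I&K(I)&I&K(I)\\\hline
 \text{none}&0&\{0,1,2\}&\Int^{\Nat}\\
 \{0\}&\Int/2&\{1\}&\Int/2\\
 \{0,1\}&\Int^{(\Nat)}_0&\{1\},\{0,2\}&\Int\times\Int/2\\
 \{0,2\}&0&\{1\},\{0,1,2\}&(\Int^{\Nat}/\Int^{(\Nat)}_0)\times\Int/2\\
 \{0,1\},\{0,2\}&\Int^{(\Nat)}&\{1,2\}&0
\end{array}
\]

\section{The number of normal subgroups}

Each of the two parameters of Theorem~\ref{th:main} can take as many values as cardinality allows. For comparison, $\Homeo(\omega_1)$ has only $\aleph_1$ closed normal subgroups.

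\begin{theorem}
If $X\geq\omega^2$, then $\Homeo(X)$ has exactly $2^{2^{|X|}}$ normal subgroups. If $X$ is uncountable, it has that many perfect ones.
\end{theorem}

\begin{proof}
The upper bound follows from $|G|\leq2^{|X|}$.

Suppose that $\kappa=|X|$ is uncountable, and let $D$ be the set of successor ordinals below $\kappa$. For an admissible set $U\subseteq X_0$, let $\rho(U)$ be the set of ranks in $D$ that occur in its closure. Every $S\subseteq D$ has this form: for each $\gamma+1\in S$, put in $U$ a sequence of isolated points of $\oo{\omega^\gamma}{\omega^{\gamma+1}}$ converging to $\omega^{\gamma+1}$. Hence the $2^{2^\kappa}$ ultrafilters $\mathcal F$ on $D$ give distinct ideals $\{U:\rho(U)\notin\mathcal F\}$.

Suppose that $X$ is countable, and let $I$ be the ideal of sets of isolated points. Then $K(I)$ is the group of finitely additive integer-valued functions $\mu$ on the clopen subsets of $Y$ that vanish on $Y$ and on finite sets. For $y$ of rank one, let $\mu(y)$ be the value on any $1$-cell containing $y$. Write $\|\cdot\|$ for the distance to $\Int$, and put
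\[
 q_n(\mu)=\sup_{\rk y=1}\bigl\|2^{-n^2-1}\mu(y)\bigr\|.
\]
Each nonprincipal ultrafilter $\mathcal F$ on the positive integers defines a submodule $L_{\mathcal F}=\{\mu:\lim_{\mathcal F}q_n(\mu)=0\}$. For a set $S$ of positive integers, define $\mu_S(A)$ as the sum of $2^{m^2}$ over the $m\in S$ with $\omega m\in A$ if $\omega^2\notin A$, and as $-\mu_S(Y\setminus A)$ otherwise. Then $q_n(\mu_S)=1/2$ for $n\in S$, whereas $q_n(\mu_S)\leq2^{-2n}$ for $n\notin S$. So $\mu_S\in L_{\mathcal F}$ if and only if $S\notin\mathcal F$, and we obtain $2^{2^{\aleph_0}}$ distinct submodules.
\end{proof}

\end{document}
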